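\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Sym}{\widehat{\mathrm{Sym}}}
\newcommand{\gt}{\vartriangleright}
\newcommand{\fil}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Injectivity for the Signature of Piecewise Linear Surfaces}
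\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Bischoff and Lee that the signature is injective on the crossed module of piecewise linear surfaces, and so determines such a surface up to translation and thin homotopy. Coning shows that closed surfaces embed in the abelianization of the group of surfaces. There, every element is a sum of non-overlapping convex polygons, and the signature records the moments of this sum. The proof of injectivity needs no homotopy theory, gauge theory or representation theory.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

The signature of a path $\bx$ in a finite-dimensional real vector space $V$ is the generating series $S_0(\bx)$ of its iterated integrals. For a piecewise linear path with edge vectors $v_1,\ldots,v_n$, it is the product
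\begin{equation}\label{eq:psig}
 S_0(\bx)=\exp(v_1)\cdots\exp(v_n)\in T(\!(V)\!)=\prod_{k\geq0}V^{\otimes k}.
\end{equation}
By a theorem of Chen~\cite{Chen}, extended to paths of bounded variation by Hambly and Lyons~\cite{HL}, this series forgets only the starting point, the parametrization and the retracings of the path.\medskip

Kapranov~\cite{Kap} defined a signature $S_1$ for surfaces, with values in a group $\hat K_1(V)$ of formal series; see \cite{CDET,Lee} for its analytic theory. He asked whether it determines a surface up to translation and \emph{thin homotopy}, that is, homotopy of rank at most two. Bischoff and Lee~\cite{BL} settled the piecewise linear case. They presented a group $\PL_1(V)$ of piecewise linear surfaces by generators and relations, and proved the following.

\begin{theorem}[{\cite[Theorem 6.1]{BL}}]\label{thm:alg}
The signature $S_{\PL,1}:\PL_1(V)\to\hat K_1(V)$ is injective.
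\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{BL}}]\label{thm:geom}
Every piecewise linear surface with trivial signature is thinly null-homotopic.
\end{theorem}

Their proof, the only one we know of, has two parts. The first computes the signature of a closed surface by means of a gauge transformation, Kapranov's description of the closed formal surfaces, and Schur's lemma for $\mathrm{GL}(V)$. The second rewrites a word in $\PL_1(V)$ so that its polygons and their tails form an embedded simplicial complex. It then applies Whitehead's theorem on free crossed modules and the theorems of van Kampen and Hurewicz.\medskip

The purpose of this paper is to give a proof which needs none of these tools. It rests on three observations.
\begin{itemize}
\item[a)] Coning to the origin splits the boundary map of $\PL_1(V)$, whose kernel is central. Hence a closed surface is trivial as soon as it vanishes in the abelianization $\PL_1(V)^{\ab}$.
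\item[b)] In the abelianization, neither the order of the polygons nor the paths joining them to the origin matter. Cutting along lines, one plane at a time, turns any element into a sum $\sum n_j[Q_j]$ of non-overlapping convex polygons.
\item[c)] If we let the variables in the signature commute, then by Stokes' theorem we obtain the moments of this sum. These vanish only if every $n_j$ does.
\end{itemize}
Section~\ref{sec:def} recalls the definitions, and Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:alg}, including the case of Chen's theorem that it requires. In Section~\ref{sec:thin} we apply the same argument to thin homotopy classes and obtain Theorem~\ref{thm:geom}. We take definitions from~\cite{BL}, but no results. The existence of $S_{\PL,1}$, which the statement of Theorem~\ref{thm:alg} presupposes, is also recovered in Appendix~\ref{apx}.\medskip

\textbf{Relation to Earlier Work.}
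The cone splitting appears in \cite[Section 5.4]{BL}, where it is derived from a presentation of the loop group and used to compute signatures. A cone also serves to kill a fundamental group in \cite[Section 6.2]{BL}, and our final step, testing against a bump form, is taken from there. The fact that a split crossed module has its kernel embedded in its abelianization is classical in the study of identities among relations~\cite{BH,Rat}. Kapranov proved the Lie algebra counterpart of a) and b) in \cite[Sections 1.5--1.6]{Kap}, and the symmetrization map in c), together with its interpretation by currents, is his. Our argument for paths is a $2\times2$ version of the hyperbolic development of~\cite{HL,LX}. What we add is the use of the splitting to move the injectivity problem into $\PL_1(V)^{\ab}$, and the direct computation of this group and of the signature on it.

\section{Piecewise Linear Surfaces and the Signature}\label{sec:def}

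In this section, we recall the definitions from~\cite{BL,Kap} and isolate the properties that we use. We assume $\dim V\geq2$, since both theorems are trivial otherwise. A \emph{plane} is a two-dimensional linear subspace, and its translates are \emph{affine planes}.

A \emph{crossed module} is a group homomorphism $\delta:G\to G_0$, with an action $\gt$ of $G_0$ on $G$ by automorphisms, such that
\[
 \delta(g\gt X)=g\,\delta(X)\,g^{-1}\quad\text{and}\quad\delta(X)\gt Y=XYX^{-1}.
\]
The second equation is the \emph{Peiffer identity}. It implies that $\ker\delta$ is central in $G$.

\subsection{Paths and Kites}
The group $\PL_0(V)$ of \emph{piecewise linear paths} consists of words $(v_1,\ldots,v_n)$ in the vectors of $V$, under concatenation, modulo the relations $(0)\sim\emptyset$ and $(v,w)\sim(v+w)$ for linearly dependent $v,w$. We often specify a path by its vertices, writing
\[
 \overline{p_0p_1\cdots p_n}\coloneqq(p_1-p_0,\ldots,p_n-p_{n-1}).
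\]
The relations then delete a repeated vertex, or a vertex collinear with its two neighbours. The \emph{endpoint} $t(v_1,\ldots,v_n)=\sum v_i$ is a homomorphism to $V$, and its kernel $\PL_0^{\cl}(V)$ is the group of \emph{loops}. A loop contained in a line is trivial.

A subspace $U\subset V$ is a linear retract, so we may regard $\PL_0(U)$ as a subgroup of $\PL_0(V)$, and likewise for every other functor below. A loop is \emph{planar} if it lies in $\PL_0(U)$ for some plane $U$.

\begin{definition}[{\cite[Section 5.2]{BL}}]
The crossed module $\delta:\PL_1(V)\to\PL_0(V)$ is generated as a group by the pairs $(\bw,\bb)$ of a path and a planar loop, with $\delta(\bw,\bb)=\bw\bb\bw^{-1}$ and $\bx\gt(\bw,\bb)=(\bx\bw,\bb)$. The relations are the Peiffer identity and
\begin{equation}\label{eq:rel}
 (\bw,\bb)(\bw\bx,\bb')=(\bw,\bb\bx\bb'\bx^{-1}),\qquad(\bw,1)=1,\qquad(\bw,\bx\bb\bx^{-1})=(\bw\bx,\bb),
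\end{equation}
each imposed whenever all the second entries in it are planar loops.
\end{definition}

We need these relations only inside a single plane. The following definition records what is used, and will apply to thin homotopy classes as well.

\begin{definition}
A \emph{kite module} is a crossed module $\delta:G\to\PL_0(V)$, with an element $\fil\bb\in G$ of boundary $\delta\fil\bb=\bb$ for each planar loop $\bb$, such that
\begin{enumerate}[label=(\textbf{K\arabic*})]
\item\label{K1} the \emph{kites} $\bw\gt\fil\bb$, where $\bw\in\PL_0(V)$, generate $G$;
\item\label{K2} $\fil{\bb\bb'}=\fil\bb\fil{\bb'}$ and $\fil{\bx\bb\bx^{-1}}=\bx\gt\fil\bb$ for all planes $U$, all $\bb,\bb'\in\PL_0^{\cl}(U)$ and all $\bx\in\PL_0(U)$.
\end{enumerate}
\end{definition}

By~\eqref{eq:rel}, $\PL_1(V)$ is a kite module with $\fil\bb=(1,\bb)$.

\subsection{The Signature}
Let $\fk_0(V)$ be the free Lie algebra inside the tensor algebra $T(V)$, and let $\hat K_0(V)\subset T(\!(V)\!)$ be the group of exponentials of Lie series. Formula~\eqref{eq:psig} defines a homomorphism $S_0:\PL_0(V)\to\hat K_0(V)$. On the left $T(V)$-module $T(V)\otimes\Lambda^2V$, define
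\[
 \delta(v_1\cdots v_k\otimes u\wedge v)\coloneqq[v_1,\ldots[v_k,[u,v]]\ldots]\in\fk_0(V).
\]
Kapranov's Lie algebra is
\[
 \fk_1(V)\coloneqq\big(T(V)\otimes\Lambda^2V\big)\big/\operatorname{span}\{\delta(A)B+\delta(B)A\},\qquad[A,B]\coloneqq\delta(A)B.
\]
The group $\hat K_1(V)$ consists of the symbols $\exp(A)$, for $A$ in the degree completion of $\fk_1(V)$, with the Baker--Campbell--Hausdorff product. It is a crossed module over $\hat K_0(V)$, where $\delta\exp(A)=\exp(\delta A)$ and $g\gt\exp(A)=\exp(gA)$.

\begin{definition}
A \emph{signature} on a kite module $G$ is a homomorphism $S:G\to\hat K_1(V)$ such that
\begin{enumerate}[label=(\textbf{S\arabic*})]
\item\label{S1} $\delta S(\bX)=S_0(\delta\bX)$ and $S(\bx\gt\bX)=S_0(\bx)\gt S(\bX)$ for all $\bX\in G$ and $\bx\in\PL_0(V)$;
\item\label{S2} $S\fil\bb\in\hat K_1(U)$ for every loop $\bb$ in a plane $U$.
\end{enumerate}
\end{definition}

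In \cite[Section 5.3]{BL}, the map $S_{\PL,1}$ is defined by requiring $(S_{\PL,1},S_0)$ to be a morphism of crossed modules which is natural in $V$. The first requirement is \ref{S1}, and naturality for $U\hookrightarrow V$ gives \ref{S2}. Thus $S_{\PL,1}$ is a signature on $\PL_1(V)$.

\section{Proof of Injectivity}\label{sec:proof}

In this section, we prove the following result, which contains Theorem~\ref{thm:alg}.

\begin{theorem}\label{thm:main}
Every signature $S$ on a kite module $G$ is injective.
\end{theorem}

We fix $G$ and $S$, and write $G^{\ab}=G/[G,G]$ additively. After a lemma on paths, which reduces the problem to $\ker\delta$, we carry out steps a), b) and c) of the introduction.

\subsection{Boundary Paths}

\begin{lemma}[Chen]\label{lem:paths}
The homomorphism $S_0:\PL_0(V)\to\hat K_0(V)$ is injective.
\end{lemma}
\begin{proof}
Let $(v_1,\ldots,v_n)$ be a shortest word for a path $\bx\neq1$. Its letters are nonzero and consecutive letters are linearly independent. A generic real linear map $\lambda:V\to\C$ preserves both properties, so that $\lambda(v_i)=r_iu_i$ with $r_i>0$, $|u_i|=1$ and $u_{i+1}\neq-u_i$. Put
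\[
 H(v)\coloneqq\begin{pmatrix}0&\lambda(v)\\ \overline{\lambda(v)}&0\end{pmatrix}.
\]
The Hermitian matrix $H(v_i)$ has eigenvalues $\pm r_i$, and $(u_i,1)$ is an eigenvector for $r_i$. Hence, as $s\to+\infty$, the matrix $e^{-sr_i}e^{sH(v_i)}$ tends to the orthogonal projection $P_i$ onto the line through $(u_i,1)$.

If $S_0(\bx)=1$, then comparing Taylor coefficients gives $e^{sH(v_1)}\cdots e^{sH(v_n)}=I$ for all $s$. Multiplying by $e^{-s\sum r_i}$ and passing to the limit, we get $P_1\cdots P_n=0$. This is impossible: the $P_i$ have rank one, and consecutive ranges are not orthogonal because $1+\bar u_iu_{i+1}\neq0$.
\end{proof}

\subsection{Coning}

\begin{lemma}\label{lem:cone}
The map $\ker\delta\to G^{\ab}$ is injective. Moreover, the class of $\bw\gt\bX$ in $G^{\ab}$ depends on the path $\bw$ only through its endpoint.
\end{lemma}
\begin{proof}
For a loop $\bx=\overline{p_0\cdots p_n}$ with $p_0=p_n=0$, define
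\[
 c(\bx)\coloneqq\fil{\overline{0p_0p_10}}\,\fil{\overline{0p_1p_20}}\cdots\fil{\overline{0p_{n-1}p_n0}}\in G.
\]
If $p,q,r$ are collinear, then they lie in a plane through $0$, and $\fil{\overline{0pq0}}\fil{\overline{0qr0}}=\fil{\overline{0pr0}}$ by \ref{K2}. Also $\fil{\overline{0pp0}}=\fil1=1$. Therefore $c:\PL_0^{\cl}(V)\to G$ is well defined. It is a homomorphism by construction, and $\delta c(\bx)=\bx$ since the product telescopes.

By \ref{K1}, $\delta\bX$ is a loop for every $\bX\in G$, so we may set $\pi(\bX)\coloneqq\bX\,c(\delta\bX)^{-1}\in\ker\delta$. As $\ker\delta$ is central,
\[
 \pi(\bX)\pi(\bY)=\bX\,\pi(\bY)\,c(\delta\bX)^{-1}=\pi(\bX\bY).
\]
Thus $\pi$ is a homomorphism to an abelian group, and factors through $G^{\ab}$. It is the identity on $\ker\delta$, which proves the first claim. For the second, paths with the same endpoint differ by a loop $\bx$ on the left, and by the Peiffer identity $\bx$ acts as conjugation by $c(\bx)$.
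\end{proof}

\subsection{Cutting Polygons}
For points $p_1,\ldots,p_n$ in an affine plane $P$, let
\[
 [p_1,\ldots,p_n]\in G^{\ab}\quad\text{be the class of the kite}\quad\overline{0p_1}\gt\fil{\overline{p_1\cdots p_np_1}}.
\]
By Lemma~\ref{lem:cone}, the tail $\overline{0p_1}$ may be replaced by any path with endpoint $p_1$. In particular, the class of every kite has this form. Choose $o\in P$ and put $p_{n+1}=p_1$. In the plane parallel to $P$, we have
\[
 \overline{op_1}\cdot\overline{p_1\cdots p_np_1}\cdot\overline{op_1}^{\,-1}=\prod_{i=1}^n\overline{op_ip_{i+1}o}.
\]
Applying \ref{K2} and acting by $\overline{0o}$, we obtain
\begin{equation}\label{eq:fan}
 [p_1,\ldots,p_n]=\sum_{i=1}^n[o,p_i,p_{i+1}].
\end{equation}
Again by \ref{K2}, $[o,p,q]=0$ if $o,p,q$ are collinear, and $[o,p,q]+[o,q,r]=[o,p,r]$ if $p,q,r$ are collinear. So the contribution of an edge to~\eqref{eq:fan} is additive under subdivision and changes sign under reversal.

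By a \emph{polygon} we mean an oriented compact convex polygon of dimension two in $V$. For a polygon $Q$ with successive vertices $p_1,\ldots,p_n$, set $[Q]\coloneqq[p_1,\ldots,p_n]$. By~\eqref{eq:fan}, this class is independent of the first vertex and changes sign with the orientation. If a line cuts $Q$ into polygons $Q'$ and $Q''$, then the new edge occurs once in each direction, and so
\begin{equation}\label{eq:cut}
 [Q]=[Q']+[Q''].
\end{equation}
We call a family of polygons \emph{non-overlapping} if the intersection of any two is contained in a line.

\begin{lemma}\label{lem:cut}
Every element of $G^{\ab}$ is a finite sum $\sum n_j[Q_j]$, where $n_j\in\Z$ and the polygons $Q_j$ are non-overlapping.
\end{lemma}
\begin{proof}
By \ref{K1} and~\eqref{eq:fan}, the element is an integer combination of nondegenerate triangles. Group these by the affine plane that they span. In each such plane, use~\eqref{eq:cut} to cut all of its triangles along all the lines spanned by their edges. The pieces are closed cells of one line arrangement, so two of them either coincide or meet within a line. Pieces in different affine planes also meet within a line. It remains to collect the pieces which coincide up to orientation.
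\end{proof}

\subsection{Moments}
Let $x\mapsto\bar x$ be the quotient map from $T(\!(V)\!)$ to the completed symmetric algebra $\Sym(V)$, and put $\hat\Gamma_k(V)\coloneqq\Sym(V)\otimes\Lambda^kV$. Since $\delta A$ is a sum of commutators, $\overline{\delta A}=0$. Therefore $\rho(x\otimes u\wedge v)\coloneqq\bar x\otimes u\wedge v$ is well defined on $\fk_1(V)$ and kills all brackets. We obtain a group homomorphism
\[
 M:\hat K_1(V)\to\hat\Gamma_2(V),\quad M(\exp A)\coloneqq\rho(A),\qquad\text{with}\quad M(g\gt h)=\bar g\,M(h).
\]
Define a $\hat\Gamma_1(V)$-valued $1$-form $\theta$ and a $\hat\Gamma_2(V)$-valued $2$-form $\Omega$ on $V$ by
\[
 \theta_z(v)\coloneqq\exp(z)\otimes v\quad\text{and}\quad\Omega_z(u,v)\coloneqq\exp(z)\otimes u\wedge v.
\]
In a basis of $V$, their components are the monomial forms $\frac{z^\alpha}{\alpha!}dz_i$ and $\frac{z^\alpha}{\alpha!}dz_i\wedge dz_j$. They satisfy $d\theta=\kappa\Omega$, where $\kappa$ is the Koszul map
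\[
 \kappa:\hat\Gamma_2(V)\to\hat\Gamma_1(V),\qquad\kappa(f\otimes u\wedge v)\coloneqq fu\otimes v-fv\otimes u.
\]
Taking for $u,v$ a basis of a plane $U$, we see that $\kappa$ is injective on $\hat\Gamma_2(U)$.

\begin{lemma}\label{lem:moments}
The homomorphism $G^{\ab}\to\hat\Gamma_2(V)$ induced by $M\circ S$ sends $[Q]$ to $\int_Q\Omega$.
\end{lemma}
\begin{proof}
We use the abelianized Fox derivative (cf.~\cite{Fox}), namely the map $D:T(\!(V)\!)\to\hat\Gamma_1(V)$ with $D(1)=0$ and $D(xv)=\bar x\otimes v$ for $v\in V$. It satisfies $D(xy)=\bar xD(y)$ whenever $y$ has no constant term. We claim that
\begin{equation}\label{eq:fox}
 D(\delta h)=\kappa M(h)\quad\text{and}\quad D(S_0(\bx))=\int_\bx\theta
\end{equation}
for $h\in\hat K_1(V)$ and for paths $\bx$ drawn from the origin. The maps $D\delta$ and $\kappa\rho$ agree on $1\otimes u\wedge v$, and both commute with multiplication by a vector $w$, since $D[w,\delta A]=wD(\delta A)$. Hence they are equal. As $D((\delta A)^k)=0$ for $k\geq2$, the first identity follows. For the second, appending an edge $v$ to $\bx$ increases both sides by $\exp(t(\bx))\sum_{k\geq1}\frac{v^{k-1}}{k!}\otimes v$.

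Now let $p$ be a vertex of $Q$. The translate $Q-p$ lies in a plane $U$; let $\bb$ be its boundary loop based at $0$. By~\eqref{eq:fox}, \ref{S1} and Stokes' theorem,
\[
 \kappa M(S\fil\bb)=D(S_0(\bb))=\int_\bb\theta=\kappa\int_{Q-p}\Omega.
\]
Both $M(S\fil\bb)$ and $\int_{Q-p}\Omega$ lie in $\hat\Gamma_2(U)$, the former by \ref{S2}, so they are equal. Finally, \ref{S1} gives
\[
 MS\big(\overline{0p}\gt\fil\bb\big)=\exp(p)\int_{Q-p}\Omega=\int_Q\Omega.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $S(\bX)=1$. Then $S_0(\delta\bX)=1$, so $\bX\in\ker\delta$ by Lemma~\ref{lem:paths}. Write the class of $\bX$ in $G^{\ab}$ as $\sum n_j[Q_j]$, as in Lemma~\ref{lem:cut}. By Lemma~\ref{lem:moments},
\[
 \sum_jn_j\int_{Q_j}\omega=0
\]
for every polynomial $2$-form $\omega$, and hence for every continuous one by the Weierstrass approximation theorem. Finitely many lines cannot cover a polygon, so each $Q_j$ has a relative interior point lying in none of the others. A bump form near this point shows that $n_j=0$. Thus $\bX$ vanishes in $G^{\ab}$, and $\bX=1$ by Lemma~\ref{lem:cone}.
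\end{proof}

\begin{remark}
Polygons modulo cutting and reversal of orientation form the group of integral polyhedral $2$-chains (cf.~\cite{Whi}). The proof shows that $Q\mapsto[Q]$ identifies this group with $G^{\ab}$, and that a piecewise linear surface is determined by its boundary loop and its chain. For example, the double cover of a triangulated $\mathbb{RP}^2$ passes over each triangle twice with opposite orientations, so its chain is zero. This accounts for the non-local cancellation in \cite[Section 3.1]{BL}.
\end{remark}

\section{Thin Homotopy of Piecewise Linear Surfaces}\label{sec:thin}

In this section, we deduce Theorem~\ref{thm:geom} by placing the thin homotopy classes of piecewise linear surfaces in a kite module.

\subsection{The Thin Crossed Module}
As in~\cite{BL}, paths and surfaces are now $C^1$ maps from $[0,1]$ and $[0,1]^2$ to $V$ with \emph{sitting instants}: near the boundary they are constant in the normal direction. We translate them so that they send the origin to $0$. A \emph{thin homotopy} of paths is a $C^1$ homotopy of rank at most $1$ fixing the endpoints. For surfaces, it is a $C^1$ homotopy of rank at most $2$ which fixes the corners and is thin on each side.

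Let $\tau_1(V)$ be the group of thin classes of paths, and let $\tau_2(V)$ consist of the thin classes of surfaces whose left, bottom and right sides are thinly trivial. The product $\bX\bY$ places $\bY$ to the left of $\bX$, and $\delta\bX$ is the top side of $\bX$ reversed. The surface $\bx\gt\bX$ is the horizontal concatenation of $(s,t)\mapsto\bx_s$, the translate $\bx_1+\bX$, and $(s,t)\mapsto\bx_{1-s}$.

We use the two foundational facts which underlie the definition of $S_1$; see \cite[Theorems 2.13 and 2.32]{MP}, and \cite[Chapter 6]{BHS} for the passage from double groupoids to crossed modules. First, $\delta:\tau_2(V)\to\tau_1(V)$ is a crossed module. Second, the holonomy of a translation-invariant fake-flat $2$-connection is a morphism from this crossed module to the structure crossed module. The \emph{smooth signature}
\[
 (S_1,S_0):\big(\tau_2(V)\to\tau_1(V)\big)\longrightarrow\big(\hat K_1(V)\to\hat K_0(V)\big)
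\]
is this morphism for the $2$-connection given by the inclusions $V\to\fk_0(V)$ and $\Lambda^2V\to\fk_1(V)$, computed in each nilpotent truncation~\cite{Kap}. This $2$-connection is natural in $V$, and hence so is the signature.

\subsection{Geometric Kites}
Fix a smooth nondecreasing surjection $\psi:[0,1]\to[0,1]$ with sitting instants. The following observation is also made in \cite[Section 5.3]{BL}.

\begin{lemma}\label{lem:fill}
If $\dim U=2$, then every loop $\bx$ in $U$ is the boundary of exactly one element of $\tau_2(U)$. This element has a representative with values in the convex hull of $\bx$.
\end{lemma}
\begin{proof}
The surface $(s,t)\mapsto\psi(t)\bx_{1-s}$ has boundary $\bx$. For uniqueness, suppose that $\delta\bX=1$. Attaching thin contractions of the four sides as collars does not change the class of $\bX$, so we may assume that $\bX$ vanishes on the boundary of the square. The homotopy $(1-u)\bX$ is then thin, because $\dim U=2$.
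\end{proof}

A path in a line is thinly homotopic to a segment, by the linear homotopy. So $(v)\mapsto\psi\cdot v$ defines a homomorphism $\PL_0(V)\to\tau_1(V)$. It preserves $S_0$, and is therefore injective by Lemma~\ref{lem:paths}. We treat it as an inclusion.

For $\bb\in\PL_0^{\cl}(U)$ with $U$ a plane, let $\fil\bb\in\tau_2(U)\subset\tau_2(V)$ be its unique filling. This does not depend on $U$. Indeed, if $\bb$ also lies in a plane $U'\neq U$, then a projection onto $U$ which carries $U'$ into $U\cap U'$ both fixes $\bb$ and moves it into a line, so $\bb=1$. The uniqueness in Lemma~\ref{lem:fill} gives \ref{K2}. Hence the subgroup
\[
 \tau_2^{\PL}(V)\subset\tau_2(V)\quad\text{generated by all}\quad\bw\gt\fil\bb,\quad\bw\in\PL_0(V),
\]
is a kite module, and $S_1$ restricts to a signature on it.

\begin{definition}
A surface $\bX:[0,1]^2\to V$ is \emph{piecewise linear} if it vanishes on the left, bottom and right sides, and the square has a finite triangulation such that $\bX$ maps each edge into a line and each triangle into an affine plane.
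\end{definition}

This includes the surfaces of \cite[Section 6.3]{BL}, which are affine on each triangle up to reparametrization.

\begin{lemma}\label{lem:member}
The class of a piecewise linear surface $\bX$ lies in $\tau_2^{\PL}(V)$.
\end{lemma}
\begin{proof}
Extend $\bX$ to $\R^2$ by composing with the nearest-point projection to the square. The extension is $C^1$ because of the sitting instants, so composition with it preserves thin homotopies and concatenations. Let $s\mapsto(\alpha_s,\beta_s)$ run once clockwise around the square from the origin, pausing at the corners, and put $\bY_{s,t}\coloneqq(\alpha_s,\psi(t)\beta_s)$. Then $\bY\in\tau_2(\R^2)$. The surface $\bX\circ\bY$ vanishes except while $(\alpha_s,\beta_s)$ crosses the top side, so it is a reparametrization of $\bX$ and has the same class.

The square is simply connected. Thus, up to retracing edges, its boundary $\delta\bY$ is a product $\prod\bw_i\bb_i\bw_i^{-1}$, where $\bw_i$ is an edge path of the triangulation ending at a vertex $p_i$, and $p_i+\bb_i$ bounds one of the triangles. By Lemma~\ref{lem:fill}, $\bY=\prod\bw_i\gt\bY_i$ in $\tau_2(\R^2)$, where $\bY_i$ fills $\bb_i$ and $p_i+\bY_i$ takes values in that triangle. Composing with $\bX$ gives
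\[
 \bX=\prod_i(\bX\circ\bw_i)\gt\bZ_i\quad\text{in }\tau_2(V),\qquad\bZ_i\coloneqq\bX\circ(p_i+\bY_i)-\bX(p_i).
\]
Each $\bX\circ\bw_i$ lies in $\PL_0(V)$. Each $\bZ_i$ lies in a plane and has piecewise linear boundary, so $\bZ_i=\fil{\delta\bZ_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
By Lemma~\ref{lem:member} the class of the surface lies in $\tau_2^{\PL}(V)$, and by Theorem~\ref{thm:main} the signature $S_1$ is injective on this group.
\end{proof}

\appendix
\section{Realization and Existence of the Signature}\label{apx}

This appendix is not used above. We show that the same method constructs the map in Theorem~\ref{thm:alg}, and identifies our two kite modules.

\begin{proposition}
The assignment $(\bw,\bb)\mapsto\bw\gt\fil\bb$ defines a natural isomorphism $R_1:\PL_1(V)\to\tau_2^{\PL}(V)$. In particular, $(S_1\circ R_1,S_0)$ is a natural morphism of crossed modules.
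\end{proposition}
\begin{proof}
We must verify~\eqref{eq:rel} in $\tau_2^{\PL}(V)$. Each relation asserts the triviality of a product $\bX$ of at most three kites with $\delta\bX=1$. The proof of Lemma~\ref{lem:cut} writes the abelianized class of $\bX$ as $\sum n_j[Q_j]$, with non-overlapping $Q_j$ lying in at most three affine planes. By Lemma~\ref{lem:moments} and~\eqref{eq:fox},
\[
 \sum_jn_j\int_{\partial Q_j}\theta=\kappa M(S_1(\bX))=D(1)=0.
\]
The theorems of Weierstrass and Stokes then give $\sum n_j\int_{Q_j}d\eta=0$ for all smooth $1$-forms $\eta$.

Fix one of the affine planes $P$, orient its polygons alike, and let $m=\sum_{Q_j\subset P}n_j1_{Q_j}$. Taking $\eta$ supported away from the other two planes, we see that $m$ is almost everywhere constant on each component of their complement in $P$. At most two lines or points have been removed, so every component is unbounded. Since $m$ has compact support, it vanishes almost everywhere. Hence all $n_j=0$, and $\bX=1$ by Lemma~\ref{lem:cone}.

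Thus $R_1$ is well defined. It is surjective by construction and natural by Lemma~\ref{lem:fill}. It is injective because $S_1\circ R_1$ is a signature on $\PL_1(V)$, to which Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
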